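# Necessary and sufficient conditions for non-equilibrium Born-Oppenheimer surfaces of molecular wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which current-carrying molecules have a Born-Oppenheimer potential energy surface. The model is a tight-binding molecule of arbitrary connectivity with bond electron-phonon coupling and two wide-band leads, at any nonzero bias and temperature. We prove that a surface exists if and only if the leads are coupled proportionally, or the molecule is alternant and all its site energies lie at the center of the bias window. In these cases we give the surface explicitly and show that it bounds the work done on the nuclei at any speed of motion. In all other cases the force has nonzero curl at almost every geometry. Symmetrically biased polyacetylene has an exact surface at fixed voltage, but none at fixed current.

---

A molecule in an electronic circuit has to keep its shape while current passes through it. At zero bias its stable geometries, vibrational frequencies and reaction barriers all follow from one function, the Born-Oppenheimer (BO) surface. Under bias such a function need not exist. The electron flow may do net work on atoms that move around a closed path, and this can destabilize the junction. One would therefore like to know which junctions retain a potential energy surface.

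Kosov [1] proposed a surface for polyacetylene in which the current is imposed by a Lagrange multiplier. He evaluated it along the dimerization coordinate and predicted that current enhances the dimerization. Whether the forces in a true steady state have a potential was then unsettled [2]. It is now known that they can be non-conservative [3,4] and can be accompanied by a Berry force and negative friction [5,6]. The resulting instabilities remain under study [7].

The curl of the force is known as an energy integral over the scattering matrix, and it vanishes in equilibrium [6]. Two other special situations have been noticed. Proportionally coupled leads act as a single reservoir [8]. Electron-hole symmetry removes the asymmetric heating of mirror-symmetric junctions in the harmonic approximation [9], constrains pumping [10], and cancels the contribution of the bias window to the gap equation of a uniformly dimerized chain [11]. To our knowledge, no necessary and sufficient condition for the curl to vanish at finite bias has been given. The goal of this Letter is to establish one, with no expansion in bias, lead coupling or displacement.

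Our procedure has three steps: (1) split the steady-state force into an explicit gradient and a wind force; (2) identify the symmetries that cancel the wind force along any nuclear trajectory; (3) continue the wind force to complex hopping amplitudes, and show from its poles that nothing else can make it conservative. The main result lies in the third step.

We consider $N$ sites joined by bonds $b=(kl)$ into a connected graph, and set $\hbar=e=k_B=1$. The one-electron Hamiltonian is

$$
h(t)=\sum_k\varepsilon_k|k\rangle\langle k|+\sum_b t_bB_b,\qquad B_{(kl)}=-|k\rangle\langle l|-|l\rangle\langle k| . \tag{1}
$$

The site energies $\varepsilon_k$ are fixed. Each real hopping $t_b$ is a monotonic function of a bond length, so we use the $t_b$ as independent nuclear coordinates and write $\partial_b=\partial/\partial t_b$. The $\sigma$ bonds contribute a smooth elastic energy $U(t)$. A linear chain gives the Su-Schrieffer-Heeger (SSH) model [12] used in Ref. [1].

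The leads $\nu=L,R$ have Fermi functions $f_\nu$ with chemical potentials $\mu_\nu$ and a common temperature $T$. Their broadening matrices $\Gamma_L,\Gamma_R$ are constant, diagonal, non-negative and nonzero. We put $\Gamma=\Gamma_L+\Gamma_R$, with diagonal entries $\Gamma_k$, and assume that at least one site touches neither lead. The Green's functions are

$$
G(E)=(E-h+i\Gamma/2)^{-1},\qquad \bar G(E)=(E-h-i\Gamma/2)^{-1}.
$$

The steady-state density matrix and the force, including spin, are [6]

$$
\rho=\sum_\nu\int\frac{dE}{2\pi}f_\nu\,G\Gamma_\nu\bar G,\qquad F_b=-\partial_bU-2\,\mathrm{tr}(B_b\rho). \tag{2}
$$

To split the force we define

$$
\eta=\frac{\mathrm{tr}\,\Gamma_L}{\mathrm{tr}\,\Gamma},\qquad \Lambda=\Gamma_L-\eta\Gamma,\qquad W=f_L-f_R .
$$

The matrix $\Lambda$ is traceless, and it vanishes exactly when $\Gamma_L\propto\Gamma_R$. Eigenvectors of $h$ annihilated by $\Gamma$, called dark levels, are not populated by Eq. (2). By convention we fill them according to $\eta f_L+(1-\eta)f_R$. Then

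$$
\rho=\eta\rho_L+(1-\eta)\rho_R+\int\frac{dE}{2\pi}\,W\,G\Lambda\bar G, \tag{3}
$$

where $\rho_\nu$ is the equilibrium density matrix with both leads at $\mu_\nu$.

Let $y_m=\pi T(2m+1)$ and $D(E,t)=\det(E-h+i\Gamma/2)$. The Matsubara expansion of the Fermi function gives

$$
\rho_\nu=\tfrac12+T\sum_{m\ge0}\big[G(\mu_\nu+iy_m)+\bar G(\mu_\nu-iy_m)\big].
$$

Since $\partial_b\ln D=-\mathrm{tr}(B_bG)$, we have $2\,\mathrm{tr}(B_b\rho_\nu)=\partial_b\Omega(t,\mu_\nu)$, where

$$
\Omega(t,\mu)=-4T\sum_{m\ge0}\ln\left|\frac{D(\mu+iy_m,t)}{D(\mu+iy_m,0)}\right| \tag{4}
$$

is the grand potential up to a $t$-independent term. The summands are $O(m^{-2})$. The force is therefore $F_b=-\partial_bE_{BO}-w_b$, with

$$
E_{BO}(t)=U(t)+\eta\,\Omega(t,\mu_L)+(1-\eta)\,\Omega(t,\mu_R), \tag{5}
$$

$$
w_b=\frac1\pi\int W(E)\,r_b(E,t)\,dE,\qquad r_b=\mathrm{tr}(B_bG\Lambda\bar G). \tag{6}
$$

We call $w$ the wind force.

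**Theorem.** *Let $T>0$ and $\mu_L\ne\mu_R$. The force $F$ is a gradient on some nonempty open set of geometries if and only if at least one of the following holds:*

- *(P) $\Gamma_L$ and $\Gamma_R$ are proportional.*
- *(A) The molecule is alternant, meaning that its graph is bipartite, and $\varepsilon_k=(\mu_L+\mu_R)/2$ for every $k$.*

*In these cases $F=-\nabla E_{BO}$ at all geometries. Moreover, for any piecewise smooth motion $t(\tau)$ that starts from the steady state at $\tau=0$, the full time-dependent mean force obeys*

$$
\int_0^\tau \sum_bF_b(s)\,\dot t_b(s)\,ds\le E_{BO}(t(0))-E_{BO}(t(\tau)). \tag{7}
$$

*If neither condition holds, the curl of $F$ is nonzero at almost every geometry.*

We prove sufficiency first, directly for moving nuclei. Put $t(\tau)=t(0)$ for $\tau<0$, and let $S(\tau,s)$ solve $i\partial_\tau S=[h(\tau)-i\Gamma/2]S$ with $S(s,s)=1$. For wide-band leads [13], Eq. (3) remains exact if $\rho_L$ and $\rho_R$ are evolved from their initial values and $G,\bar G$ are replaced by $G_\tau,G_\tau^\dagger$, where

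$$
G_\tau(E)=-i\int_{-\infty}^\tau S(\tau,s)\,e^{iE(\tau-s)}ds .
$$

This integral converges on the range of $\Gamma$, which is all that is needed. In case (P) the last term of Eq. (3) vanishes because $\Lambda=0$.

In case (A) we use the pairing symmetry of Coulson and Rushbrooke [14]. Choose the energy zero so that $\varepsilon_k=0$. Then $W$ is even in $E$. Let $\sigma$ be the diagonal matrix equal to $\pm1$ on the two sublattices, and let $*$ denote entrywise conjugation. Because $\sigma(h-i\Gamma/2)^*\sigma=-(h-i\Gamma/2)$,

$$
\sigma S^*\sigma=S,\qquad \sigma G_\tau(E)^*\sigma=-G_\tau(-E).
$$

Hence the Hermitian matrix $X=\int W G_\tau\Lambda G_\tau^\dagger\,dE$ satisfies $\sigma X^*\sigma=X$. Since $B_b$ is real and $\sigma B_b\sigma=-B_b$, the real number $\mathrm{tr}(B_bX)$ equals its own negative. The wind force thus vanishes at all times.

The same argument applies to $\rho_L-\rho_R$. This matrix is the integral $X/2\pi$ with $\Gamma$ in place of $\Lambda$, plus a term $S(\tau,0)W(h(0))\Pi S(\tau,0)^\dagger$ with the same symmetry, where $\Pi$ projects on the initial dark levels. Thus, in case (A), the force along any trajectory equals the force in the *unbiased* junction with both leads at $\mu_L$.

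Inequality (7) now follows from the passivity of equilibrium states [15]. Replace the leads by finitely many levels and start the whole system in its Gibbs state at $(\mu_\nu,T)$. The evolution conserves entropy and particle number, so the Gibbs variational principle gives

$$
2\int_0^\tau\mathrm{tr}\big[\dot h(s)\rho_\nu(s)\big]ds\ge\Omega(t(\tau),\mu_\nu)-\Omega(t(0),\mu_\nu). \tag{8}
$$

Now let the lead self-energy tend to $-i\Gamma/2$ in the upper half plane. At each geometry the spectral measure of the molecule converges weakly. The equilibrium forces therefore converge, and so does the right side of Eq. (8). Dyson's equation for the perturbation $h(\tau)-h(0)$ is a Volterra equation. It determines $\rho_\nu(\tau)$ from the Fourier transforms of the initial spectral measure, with and without the Fermi factor. These converge uniformly on bounded time intervals, so the left side converges too. Adding Eq. (8) for the two leads with weights $\eta$ and $1-\eta$ proves Eq. (7).

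We turn to necessity. Assume that $\Lambda\neq0$ and that the curl of $w$ vanishes on an open set of real geometries. We must derive (A).

*First, we continue $w$ to complex hoppings.* Regard the entries of $G\Gamma$ as rational functions of $E$, and let $Q(E,t)$ be their lowest common denominator, monic in $E$. It divides $D$, and by Gauss's lemma it is a polynomial in $E$ and $t$. Let $\bar Q$ be the polynomial with conjugate coefficients. Since $\Lambda$ vanishes on the sites where $\Gamma$ does, $Q\bar Q\,r_b$ is a polynomial in $E$ and $t$.

For real $t$, all eigenvalues of $h-i\Gamma/2$ have non-positive imaginary part. The real ones belong to dark levels, whose span is invariant under $h$ and orthogonal to the range of $\Gamma$. All poles of $G\Gamma$ therefore lie strictly below the real axis. For generic real $t$ every root of $Q$ is such a pole, so $Q$ and $\bar Q$ have no common root. Their resultant $R(t)$ is thus a nonzero polynomial. Since $r_b=O(E^{-2})$, partial fractions give

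$$
R\,r_b=P_b/Q+P'_b/\bar Q, \tag{9}
$$

where $P_b$ and $P'_b$ are polynomials in $E$ and $t$ of lower degree in $E$ than $Q$.

For real $t$ with $R(t)\ne0$, the roots of $Q$ lie strictly below the real axis and those of $\bar Q$ strictly above it. Insert Eq. (9) in Eq. (6), and shift the contour up for the first term and down for the second. On the lines $\mathrm{Im}\,E=\pm2\pi Tn$ the function $W$ repeats its real-axis values, so the shifted integrals vanish as $n\to\infty$. Each $f_\nu$ has residue $-T$ at its poles, which gives

$$
R\,w_b=-2iT\sum_{m\ge0}\left[\frac{P_b}{Q}\bigg|^{E=\mu_L+iy_m}_{E=\mu_R+iy_m}-\frac{P'_b}{\bar Q}\bigg|^{E=\mu_L-iy_m}_{E=\mu_R-iy_m}\right]. \tag{10}
$$

The terms are $O(m^{-2})$, uniformly on bounded sets of complex $t$. Hence $w$ is meromorphic in all the hoppings. Its curl either vanishes identically or is nonzero at almost every real geometry. Under our assumption it vanishes identically.

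For each pole $\zeta=\mu_\nu\pm iy_m$ of $W$, define

$$
M_\zeta(t)=\zeta-h(t)\pm i\Gamma/2,\qquad d_k(\zeta)=\zeta-\varepsilon_k\pm i\Gamma_k/2,
$$

with the sign of $\mathrm{Im}\,\zeta$. The diagonal entries $d_k(\zeta)$ lie in the same open half plane as $\zeta$. Apart from $R=0$, the singularities of $w$ lie on the hypersurfaces $\det M_\zeta=0$. Only finitely many of these meet any bounded set.

*Second, we select a convenient piece of one hypersurface.* By connectivity we may number the sites so that $(12)$ is a bond with $\Gamma_1>0$ and $\Gamma_2=0$. Fix a lead $\nu$, take $\zeta=\mu_\nu+iy_m$ with $m$ large, and write $d_k=d_k(\zeta)$.

Let $t^\circ$ be a point with $t_{12}^2=d_1d_2$ and all other hoppings zero. Along the $t_{12}$ axis,

$$
\det M_\zeta=(d_1d_2-t_{12}^2)\prod_{k>2}d_k ,
$$

so the zero at $t^\circ$ is simple. Near $t^\circ$ the equation $\det M_\zeta=0$ defines a small connected smooth hypersurface $Z$, parametrized by the other hoppings. On $Z$ there is a unique analytic null vector $\psi$ with $\psi_1=1$:

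$$
d_k\psi_k+\sum_lt_{kl}\psi_l=0. \tag{11}
$$

We need three properties of $Z$.

(a) No component of $\psi$ vanishes identically on $Z$. At $t^\circ$ we have $\psi_2=-t_{12}/d_2\ne0$. Extend the bond $(12)$ to a spanning tree, give the other tree bonds a small hopping $s$, and keep the remaining hoppings zero. Solving Eq. (11) inward from the leaves gives $\psi_k=-(s/d_k)[1+O(s^2)]\psi_p$ for $k>2$, where $p$ is the neighbor of $k$ toward the bond $(12)$. All components are then nonzero.

(b) The matrix $\bar G(\zeta)$ is analytic near $Z$, if $Z$ is small enough. Indeed, at $t^\circ$ the determinant of its inverse is $-i\Gamma_1d_2\prod_{k>2}(d_k-i\Gamma_k)$, which is nonzero for large $m$.

(c) For all but finitely many $m$, $R$ does not vanish identically on $Z$. If it does, one of its irreducible factors vanishes on $Z$ and hence divides $D(\zeta,t)$. Each factor can do so for at most $N$ values of $\zeta$, because at any zero of that factor $D$ has at most $N$ roots in $E$.

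*Third, we show that another pole $\zeta'\ne\zeta$ of $W$ has $\det M_{\zeta'}\equiv0$ on $Z$.* Suppose not. Then there is a point of $Z$ at which $R$, all $\psi_k$ and all other determinants $\det M_{\zeta'}$ are nonzero. Near this point, Eqs. (9) and (10) and property (b) give

$$
w_b=\mp2iT\,r_b(\zeta,t)+\text{analytic},
$$

where the sign depends only on $\nu$.

Write $G(\zeta)=\mathrm{adj}M_\zeta/\det M_\zeta$. On $Z$ the symmetric matrix $M_\zeta$ has rank $N-1$, so $\mathrm{adj}M_\zeta=a\psi\psi^T$ with $a\ne0$. With $\chi=\bar G(\zeta)\Lambda\psi$, we have on $Z$

$$
r_b\det M_\zeta=a\,\chi^TB_b\psi,\qquad \partial_b\det M_\zeta=-a\,\psi^TB_b\psi . \tag{12}
$$

The curl $\partial_{b'}r_b-\partial_br_{b'}$ therefore contains a double pole with coefficient

$$
a^2\big[(\chi^TB_b\psi)(\psi^TB_{b'}\psi)-(\chi^TB_{b'}\psi)(\psi^TB_b\psi)\big].
$$

This must vanish for all $b$ and $b'$. Thus there is a number $c$ such that $\chi_k\psi_l+\chi_l\psi_k=2c\,\psi_k\psi_l$ on every bond. Equivalently, the numbers $u_k=\chi_k/\psi_k-c$ satisfy $u_l=-u_k$ on every bond.

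Row $k$ of the equation $(\zeta-h-i\Gamma/2)\chi=\Lambda\psi$ then reads

$$
(d_k-i\Gamma_k)(c+u_k)\psi_k+(c-u_k)\sum_lt_{kl}\psi_l=\Lambda_k\psi_k .
$$

By Eq. (11) this reduces to

$$
2(\zeta-\varepsilon_k)u_k-ic\,\Gamma_k=\Lambda_k . \tag{13}
$$

At site 2 we have $\Gamma_2=\Lambda_2=0$, so $u_2=0$. By connectivity all $u_k$ vanish, and $\Lambda=-ic\Gamma$. Taking the trace gives $c=0$ and hence $\Lambda=0$, contrary to our assumption. The pole $\zeta'$ therefore exists.

*Fourth, we compare the two poles.* Write $d'_k=d_k(\zeta')$. Since $\det M_{\zeta'}$ vanishes at $t^\circ$, we have $d'_1d'_2=d_1d_2$, and this zero is also simple. If $\mathrm{Im}\,\zeta'>0$, this equality reads $(\zeta'-\zeta)(d_1+d_2')=0$. That is impossible because $\mathrm{Im}(d_1+d_2')>0$. Hence $\mathrm{Im}\,\zeta'<0$.

Choose a point of $Z$ close to $t^\circ$ at which all $\psi_k\neq0$, and let $\psi'$ be the null vector of $M_{\zeta'}$ there. Both determinants have nonzero gradients normal to $Z$. By Eq. (12) and its analog for $\zeta'$, there is a $\kappa\ne0$ with $\psi'_k\psi'_l=\kappa\psi_k\psi_l$ on every bond. The ratios $v_k=\psi'_k/\psi_k$ thus satisfy $v_kv_l=\kappa$. Comparing Eq. (11) with the same equation for $\psi'$ gives

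$$
d'_k/d_k=\kappa/v_k^2 . \tag{14}
$$

On an odd cycle, $v_kv_l=\kappa$ would force $v_k^2=\kappa$ and so $d_k'=d_k$. These numbers lie in opposite half planes. The graph therefore has no odd cycle, and the molecule is alternant.

Equation (14) also gives $d'_kd'_l=d_kd_l$ on every bond. Using $4d_kd_l=(d_k+d_l)^2-(d_k-d_l)^2$, we rewrite this as

$$
(\zeta+\zeta'-\varepsilon_k-\varepsilon_l)\,\big[2(\zeta-\zeta')+i(\Gamma_k+\Gamma_l)\big]=-i(\varepsilon_k-\varepsilon_l)(\Gamma_k-\Gamma_l). \tag{15}
$$

The square bracket has modulus greater than $2y_m$, while the right side does not depend on $m$. The first factor belongs to a fixed discrete set, since

$$
\zeta+\zeta'\in\{2\mu_L,\ \mu_L+\mu_R,\ 2\mu_R\}+2\pi iT\,\mathbb Z .
$$

For large $m$ the first factor must therefore be zero. So $\varepsilon_k+\varepsilon_l=\zeta+\zeta'$ on every bond, and the right side of Eq. (15) vanishes. On the bond $(12)$ this gives $\varepsilon_1=\varepsilon_2$. By connectivity all site energies have a common value $\varepsilon$.

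Finally, $2\varepsilon=\mathrm{Re}(\zeta+\zeta')$ equals either $\mu_L+\mu_R$ or $2\mu_\nu$. The argument applies to both $\nu=L$ and $\nu=R$. Since $\mu_L\ne\mu_R$, we conclude that $2\varepsilon=\mu_L+\mu_R$. This is condition (A), and the theorem is proved.

We now discuss its consequences. Within the model, polyenes, benzene and acenes have an exact surface at symmetric bias, whichever atoms are contacted. Equation (7) shows that their kinetic energy plus $E_{BO}$ never exceeds its initial value in Ehrenfest dynamics. No cycle, however fast, extracts work from the current. Their friction tensor is that of a time-reversal invariant equilibrium junction, so it is non-negative and has no Berry part [6].

In contrast, take a molecule with an odd ring, such as azulene, or with unequal site energies, such as pyridine, and contact it at two different atoms. It has no surface at any nonzero bias or any uniform gate voltage. Every open set of its geometries contains loops on which the current does quasi-static work.

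For a polyacetylene wire with leads on sites $1$ and $N$, $\varepsilon_k=0$ and $\mu_L=-\mu_R=V/2$, the surface is

$$
E_{BO}(t,V)=U(t)+\Omega(t,V/2). \tag{16}
$$

It is valid for every bond pattern and every chain length. The biased wire has exactly the stationary geometries and barriers of the same junction doped to chemical potential $V/2$. This accounts for the solitons found numerically under bias in Ref. [11], since doped chains form soliton lattices [16].

Reference [1] sought a surface at fixed current. We show that for $N\ge3$ none exists once all bonds can move. For $V>0$ the Landauer current is

$$
I=\frac{\Gamma_1\Gamma_N}{\pi}\int W(E)\,\frac{t_1^2\cdots t_{N-1}^2}{|D(E,t)|^2}\,dE,\qquad \partial_VI>0,
$$

where $t_n$ joins sites $n$ and $n+1$. Let $q=\mathrm{tr}(\rho_L-\rho_R)$ be the number of orbitals in the bias window. Differentiating Eq. (4), and using that $\Omega$ is even in $\mu$, gives $\partial_VF_b=\frac12\partial_bq$. If $V$ is adjusted to keep $I$ constant, the curl becomes

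$$
\big(\partial_{b'}F_b-\partial_bF_{b'}\big)_I=-\frac{\partial_bq\,\partial_{b'}I-\partial_{b'}q\,\partial_bI}{2\,\partial_VI}, \tag{17}
$$

where the derivatives of $q$ and $I$ in $t$ are taken at fixed $V$.

There are no dark levels when $t_1$ is real and $t_2,\dots,t_{N-1}>0$, so $q$ and $I$ are analytic on this connected set. Suppose that all numerators in Eq. (17) vanish identically for some $V>0$. Write $I=t_1^2g$ with $g>0$, take $b'=1$, divide by $t_1$ and let $t_1\to0$. It follows that $q(0,t_2,\dots,t_{N-1})$ is constant.

But $q$ is a sum over the eigenvalues $z$ of $h-i\Gamma/2$. Each term is the average of $W$ over a Lorentzian with center $\mathrm{Re}\,z$ and half-width $|\mathrm{Im}\,z|$, and is at most $W(0)$. At $t_1=0$, site 1 gives a fixed contribution. Scale the other hoppings by $s$. As $s\to0$, the contribution of the other sites tends to a value greater than $(N-2)W(0)$. As $s\to\infty$, all their levels but at most one move off to infinity, because a chain has a simple spectrum. The upper limit of their contribution is then at most $W(0)$. Thus $q$ is not constant, a contradiction. For every $V>0$, the curl at fixed current is nonzero at almost every geometry.

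Finally, we evaluate Eq. (16) along the coordinate of Ref. [1], with $t_n=t_0+(-1)^n\alpha x$ and $U=2NKx^2$. The leads are a rank-two perturbation and do not affect the energy per site of a long chain. Up to a term independent of $x$, this energy is

$$
\mathcal E=2Kx^2-\frac{2T}{\pi}\int_0^{\pi/2}\ln\Big[\cosh\frac{E_k}{T}+\cosh\frac{V}{2T}\Big]dk, \tag{18}
$$

with $E_k^2=4t_0^2\cos^2k+4\alpha^2x^2\sin^2k$. Its derivative

$$
\frac{\partial\mathcal E}{\partial(x^2)}=2K-\frac{4\alpha^2}{\pi}\int_0^{\pi/2}\frac{\sin^2k}{E_k}\,\frac{\sinh(E_k/T)}{\cosh(E_k/T)+\cosh(V/2T)}\,dk
$$

increases strictly with $|V|$. The minimizing $|x|$, and with it the gap $4\alpha|x|$, therefore cannot grow with bias. We thus recover the suppression of uniform dimerization found in Refs. [11,17].

The opposite trend in Ref. [1] can be traced to the Lagrange term. It multiplies each hopping by $1\pm i\lambda$. Up to a gauge transformation this rescales the electronic Hamiltonian by $\sqrt{1+\lambda^2}$, which acts like a softer lattice. The resulting state has bond currents proportional to $t_n$ times the bond order. These alternate in a dimerized chain, so that state is not stationary.

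Our results concern non-interacting electrons and mean forces. Current noise still heats the molecule. Condition (A) requires the voltage to drop at the contacts, and the theorem shows that a potential drop along the molecule destroys the surface unless (P) holds. The necessity proof uses $T>0$, wide-band leads and independent motion of all bonds. With fewer coordinates there may be further conservative cases.

In this Letter we have determined when a biased tight-binding molecule has a Born-Oppenheimer surface. We have shown that (1) the surface exists exactly for proportional coupling or for an alternant molecule centered in the bias window; (2) whenever it exists, it is given by Eq. (5) and bounds the work done on the nuclei at any speed; (3) for polyacetylene it exists at fixed voltage and not at fixed current.

---

[1] D. S. Kosov, "Non-equilibrium Born-Oppenheimer potential energy surfaces for molecular wires," arXiv preprint (November 2003).

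[2] M. Di Ventra, Y.-C. Chen, and T. N. Todorov, Phys. Rev. Lett. **92**, 176803 (2004).

[3] D. Dundas, E. J. McEniry, and T. N. Todorov, Nature Nanotech. **4**, 99 (2009).

[4] T. N. Todorov, D. Dundas, A. T. Paxton, and A. P. Horsfield, Beilstein J. Nanotechnol. **2**, 727 (2011).

[5] J.-T. Lü, M. Brandbyge, and P. Hedegård, Nano Lett. **10**, 1657 (2010).

[6] N. Bode, S. Viola Kusminskiy, R. Egger, and F. von Oppen, Phys. Rev. Lett. **107**, 036804 (2011); arXiv:1109.6043.

[7] M. Mäck, M. Thoss, and S. L. Rudge, arXiv:2602.17207; R. J. Preston, S. L. Rudge, D. S. Kosov, and M. Thoss, arXiv:2603.29951.

[8] Y. Meir and N. S. Wingreen, Phys. Rev. Lett. **68**, 2512 (1992).

[9] J.-T. Lü, R. B. Christensen, J.-S. Wang, P. Hedegård, and M. Brandbyge, Phys. Rev. Lett. **114**, 096801 (2015).

[10] M. A. N. Araújo, P. Ninhos, and P. Ribeiro, arXiv:2012.11970.

[11] J. Wang, Y. Yang, Y. Yao, and C.-Q. Wu, arXiv:1206.3009; EPL **102**, 67003 (2013).

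[12] A. J. Heeger, S. Kivelson, J. R. Schrieffer, and W.-P. Su, Rev. Mod. Phys. **60**, 781 (1988).

[13] A.-P. Jauho, N. S. Wingreen, and Y. Meir, Phys. Rev. B **50**, 5528 (1994).

[14] C. A. Coulson and G. S. Rushbrooke, Proc. Cambridge Philos. Soc. **36**, 193 (1940).

[15] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978).

[16] B. Horovitz, Phys. Rev. Lett. **46**, 742 (1981).

[17] S. Ajisaka, H. Nishimura, S. Tasaki, and I. Terasaki, Prog. Theor. Phys. **121**, 1289 (2009).
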